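# Sgluons into Jets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pseudoscalar sgluon of $R$-symmetric supersymmetry is usually taken to decay only to heavy quarks, at a rate that vanishes for degenerate squarks. We compute its two leading decays to light jets. The decay to two gluons starts at two loops, and we give it in closed form for heavy superpartners. The decay to $q\bar qg$ starts at one loop, needs no quark mass, and survives squark degeneracy. Its exact amplitude yields a lower bound on the sgluon width for arbitrary squark masses and mixing. This bounds the lifetime and the like-sign top rate from above.

## I. Introduction

A continuous $R$ symmetry relaxes the flavor constraints on weak-scale supersymmetry and allows large squark mixing [1]. It also requires a Dirac gluino [2], and with it two real color-octet scalars, the sgluons. Plehn and Tait [3] derived their one-loop couplings to quarks and gluons. They showed that squark mixing leads to decays into a top quark and a light jet, and hence to like-sign tops in sgluon pair production.

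Ref. [3] treated both sgluons alike, but their decays differ. The pseudoscalar, which is generally the lighter one, has no one-loop coupling to two gluons [4,5]. Its coupling to quarks is proportional to the quark mass and vanishes for degenerate squarks. Four-top analyses therefore assume that it decays almost exclusively to tops [6,7]. The detailed survey by Carpenter, Murphy and Smylie [8] finds $b\bar b$ to be its only decay below the top threshold, and points out that it can be long-lived. A one-loop decay to gluons does appear if the $R$ symmetry is broken [9].

In this article we keep the $R$ symmetry and add two decays which, to our knowledge, have not been computed before. They are the two-loop decay to $gg$ and the one-loop decay to $q\bar qg$. Each is of higher order in $\alpha_s$ than the decay to quark pairs, but neither is suppressed by a quark mass.

Section II gives the couplings and widths. In Section III we prove a lower bound on the width that holds for any squark mixing. Section IV applies it to top and jet signatures. The loop calculations are in the Appendix.

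## II. The pseudoscalar sgluon

We write the complex sgluon as $(O+io)/\sqrt2$. We assume that its mass terms conserve $CP$, so that the scalar $O$ and the pseudoscalar $o$ are mass eigenstates. The Dirac gluino $\Psi$ has a real mass $m_D$, and

$$
\mathcal L\supset\bar\Psi\left(\not\!P-m_D+g\hat O+ig\,\hat o\,\gamma_5\right)\Psi-\sqrt2\,g\sum\left(\bar qP_R\Psi^aT^a\tilde q+\text{H.c.}\right).\tag{1}
$$

Here $P_\mu=i\partial_\mu+gA_\mu$ and $\hat o=o^at^a$, with $(t^a)_{bc}=-if^{abc}$. The sum runs over left-handed quarks and, with $T^a\to-T^{aT}$, over left-handed antiquarks.

The remaining strong interactions are the gauge couplings and the $D$-term potential. Among these, the only vertex odd in $o$ is $f^{abc}O^ao^b\,\tilde q^\dagger T^c\tilde q$. Left- and right-handed squarks do not mix. Their mass matrices $M_L^2$ and $M_R^2$, written in the quark mass basis, are otherwise arbitrary.

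We work at the leading non-vanishing order in $\alpha_s$ for each channel and omit electroweak corrections. For a squark of mass $\tilde m$ we set $x=\tilde m^2/m_D^2$. We also set $\rho=m_o^2/m_D^2$ and denote the lightest squark or gluino mass by $M$.

### A. Coupling to quark pairs

In a gluon background, the part of the gluino propagator linear in $o$ is

$$
-ig\,\mathcal G(\not\!P+m_D)\,\hat o\gamma_5\,(\not\!P+m_D)\mathcal G,\qquad \mathcal G=(\not\!P^{\,2}-m_D^2)^{-1}.
$$

The chiral vertices in eq. (1) select the part odd in $\gamma$ matrices. Each squark eigenstate therefore generates the action

$$
S=2g^3m_D\int d^4y\,d^4y'\;\bar q(y)\,T^eK^{ef}(y,y')\,\mathcal D(y,y')\,T^fP_L\,q(y'),\qquad K=\mathcal G\,[\not\!P,\hat o]\,\mathcal G,\tag{2}
$$

where $\mathcal D=(P^2-\tilde m^2)^{-1}$. The sgluon enters only through its covariant derivative. All results below follow from eq. (2).

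Without external gluons, and neglecting $m_q^2/M^2$, eq. (2) is equivalent to the vertex

$$
\frac{3g^3}{16\pi^2m_D}(D_\mu o)^a\,\bar q\gamma^\mu T^a\left(H_LP_L+H_RP_R\right)q,\qquad H_{L,R}=H(M_{L,R}^2/m_D^2),\tag{3}
$$

$$
H(x)=\int_0^1\!dy\int_0^{1-y}\!\frac{dz}{y+z+(1-y-z)x-yz\rho}\;\xrightarrow{\ \rho\to0\ }\;\frac{1-x+x\ln x}{(1-x)^2}.\tag{4}
$$

Derivative couplings of this type are familiar for octet scalars [10]. With $\beta_q=(1-4m_q^2/m_o^2)^{1/2}$, the flavor-diagonal width is

$$
\Gamma(q\bar q)=\Gamma_q\,\beta_q\,\Delta_q^2,\qquad \Gamma_q=\frac{9\alpha_s^3m_q^2m_o}{64\pi^2m_D^2},\qquad \Delta_q=(H_L-H_R)_{qq}.\tag{5}
$$

This agrees with Refs. [4,8].

### B. Two-loop coupling to gluons

Closing the quark line in eq. (2) produces a coupling to two gluons. We show in Appendix 2 that no other diagram contributes at order $g^5$. The on-shell amplitude is that of the operator $\tilde g_8\,d^{abc}o^aF^b_{\mu\nu}\tilde F^{c\,\mu\nu}$ with

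$$
\tilde g_8=-\frac{3g^5}{1024\pi^4m_D}\sum_q\Delta_q\,B(\tau_q),\qquad B(\tau)=1-\tau\arcsin^2\frac1{\sqrt\tau}.\tag{6}
$$

Here $\tau_q=4m_q^2/(m_o^2+i0)$. Corrections are suppressed by $m_o^2/M^2$ or $m_t^2/M^2$, up to logarithms. The width is

$$
\boxed{\;\Gamma(gg)=\frac{5|\tilde g_8|^2m_o^3}{12\pi}=\frac{15\,\alpha_s^5\,m_o^3}{4096\,\pi^4\,m_D^2}\,\Big|\sum_q\Delta_qB(\tau_q)\Big|^2\;}\tag{7}
$$

The function $B$ is known from derivatively coupled axion-like particles [11]. In that effective theory a local gluon coupling is a free parameter. Here the full two-loop calculation fixes the constant term in $B$ and leaves no such freedom.

Since $B(0)=1$, light quarks contribute at full strength. For $m_o\gg m_t$ the sum reduces to $\mathrm{Tr}\,H_L-\mathrm{Tr}\,H_R$ over all six flavors, which is independent of squark mixing.

### C. Coupling to quarks and a gluon

Next consider $o^a\to q(p_1)\,\bar q(p_2)\,g^b(p_3)$ with massless quarks. Let $s_{ij}=(p_i+p_j)^2$ and $\sigma_{ij}=s_{ij}/m_D^2$. For one quark chirality and one gluon helicity, the complete one-loop amplitude is, up to a phase,

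$$
\mathcal M=\frac{g^4\,s_{13}\sqrt{s_{12}/2}}{4\pi^2m_D^3}\,\left(c_1I_1+c_2I_2+c_3I_3\right),\tag{8}
$$

$$
c_1=\tfrac32T^bT^a+\tfrac14\delta^{ab},\qquad c_2=\tfrac32T^aT^b+\tfrac14\delta^{ab},\qquad c_3=\tfrac14\delta^{ab}.
$$

The other gluon helicity follows from $p_1\leftrightarrow p_2$ and $c_1\leftrightarrow c_2$. The integrals run over the simplex $z_0+z_1+z_2+z_3=1$:

$$
\begin{aligned}
I_1&=\int dz\,\frac{z_1+z_2}{\Lambda_1^2},&\Lambda_1&=z_0x+1-z_0-z_0z_2\sigma_{13}-z_1z_3\sigma_{12}-z_2z_3\rho,\\
I_2&=\int dz\,\frac{z_1}{\Lambda_2^2},&\Lambda_2&=z_0x+1-z_0-z_0z_2\sigma_{23}-z_1z_3\sigma_{12}-z_1z_2\rho,\\
I_3&=\int dz\,\frac{z_2}{\Lambda_3^2},&\Lambda_3&=(z_0+z_1)x+z_2+z_3-z_0z_2\sigma_{13}-z_1z_3\sigma_{23}-z_2z_3\rho.
\end{aligned}\tag{9}
$$

These expressions, derived in Appendix 3, are exact in the sgluon, squark and gluino masses. With mixing, the $I_n$ become flavor matrices through $x\to M^2_{L,R}/m_D^2$.

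From now on we take $m_o\le m_D$, so that the $I_n$ are Hermitian (see Section III). The color sums are

$$
c_1\!\cdot\!c_1=c_2\!\cdot\!c_2=\tfrac{33}2,\qquad c_1\!\cdot\!c_2=c_1\!\cdot\!c_3=c_2\!\cdot\!c_3=3,\qquad c_3\!\cdot\!c_3=\tfrac32 .
$$

We average over the sgluon color, sum over gluon helicities, and use $d\Gamma=|\mathcal M|^2ds_{12}ds_{13}/(256\pi^3m_o^3)$. This gives

$$
\Gamma(q\bar qg)=\frac{3\alpha_s^4}{256\pi^3m_o^3m_D^6}\sum_{L,R}\int ds_{12}\,ds_{13}\;s_{12}\,s_{13}^2\;\mathrm{Tr}\,\mathcal Q,\tag{10}
$$

$$
\mathcal Q=11\,(I_1^2+I_2^2)+4I_1I_2+4(I_1+I_2)I_3+I_3^2 .
$$

In eq. (10) each $I_n$ is restricted to the five light flavors. The integral has no soft or collinear singularity. Left- and right-handed quarks are distinct final states, so the cancellation in eqs. (5) and (7) cannot occur.

## III. Squark mixing and the sgluon width

At zero external momenta, eq. (9) gives $I_1=f_1$, $I_2=f_1/2$ and $I_3=f_2-3f_1/2$, where

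$$
\begin{aligned}
f_1(x)&=\frac13\int_0^1\frac{u^3\,du}{[u+(1-u)x]^2}=\frac{1-6x+3x^2+2x^3-6x^2\ln x}{6(1-x)^4},\\
f_2(x)&=\frac12\int_0^1\frac{u^2\,du}{[u+(1-u)x]^2}=\frac{1-x^2+2x\ln x}{2(1-x)^3}.
\end{aligned}\tag{11}
$$

Then $\mathcal Q$ reduces to $W=9f_1^2+3f_1f_2+f_2^2$. This function decreases from $W(0)=3/4$ through $W(1)=19/144$ and falls like $7/(4x^2)$.

For $m_o\le m_D$, any squark masses and any mixing, we claim that

$$
\boxed{\;\Gamma(q\bar qg)\ \ge\ \Gamma_{\min}\equiv\frac{\alpha_s^4\,m_o^7}{5120\,\pi^3\,m_D^6}\;{\sum_i}'\,W(x_i)\;}\tag{12}
$$

The primed sum runs over ten of the twelve squarks. It omits the lightest left-handed and the lightest right-handed up-type squark. The proof has three steps.

*Momentum dependence.* We have $0\le\sigma_{ij}\le\rho\le1$. The momentum-dependent terms therefore lower $\Lambda_1$ and $\Lambda_3$ by at most $z_2(z_0+z_3)+z_1z_3$, and $\Lambda_2$ by at most $z_2(z_0+z_1)+z_1z_3$. Neither amount exceeds $z_2+z_3$. Each $\Lambda_n$ is thus positive and no larger than its zero-momentum value. Hence each $I_n$ is at least its zero-momentum value, which is a positive, decreasing function of $x$.

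*Flavor matrices.* These inequalities also hold between matrices, since both sides are functions of the same squark mass matrix. They survive projection onto the light flavors. The trace of a product of two positive matrices grows with each factor, and all coefficients in $\mathcal Q$ are positive. We may therefore replace every $I_n$ by its zero-momentum value.

*Removing the top.* In the down sector no flavor is removed, and $\mathrm{Tr}\,\mathcal Q=\sum_iW(x_i)$. In the up sector the projector is $\Pi=1-|t\rangle\langle t|$. Let $\phi$ and $\chi$ be any two of the zero-momentum matrices. Their largest eigenvalues $\phi_*$ and $\chi_*$ both belong to the lightest squark. With $\bar\phi=\phi_*-\phi\ge0$ and $\bar\chi=\chi_*-\chi\ge0$,

$$
\mathrm{Tr}(\Pi\phi\Pi\chi)=\mathrm{Tr}(\phi\chi)-\phi_*\chi_*+(\phi\bar\chi)_{tt}+(\chi\bar\phi)_{tt}+\bar\phi_{tt}\bar\chi_{tt}.\tag{13}
$$

The last three terms are non-negative, because the matrices commute and are positive semidefinite. The projection thus removes at most the contribution of the lightest squark. Finally, $\int ds_{12}ds_{13}\,s_{12}s_{13}^2=m_o^{10}/60$, which proves eq. (12).

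The bound is sharp. It becomes an equality for $m_o\ll M$ when the two omitted squarks are pure stops.

Other channels only add to the total width, so the lifetime cannot exceed $1/\Gamma_{\min}$. If no squark is heavier than the gluino, then $\sum'W\ge190/144$ and

$$
c\tau_o\le5.7\ \mu\text{m}\,\left(\frac{0.09}{\alpha_s}\right)^4\left(\frac{1\ \text{TeV}}{m_o}\right)^7\left(\frac{m_D}{5\ \text{TeV}}\right)^6 .\tag{14}
$$

For $m_o=350$ GeV, $m_D=3$ TeV and $\alpha_s=0.1$ this is $0.27$ mm. The two-body widths alone allow an arbitrarily long lifetime as the squarks become degenerate. The bound weakens when most squarks are decoupled, as in the benchmarks of Ref. [8].

## IV. Sgluons at the LHC

### A. Like-sign tops

Let $tj$ denote the sum of $t\bar u$, $t\bar c$ and their conjugates. Eq. (3) gives

$$
\Gamma(tj)=\Gamma_t\left(1-\frac{m_t^2}{m_o^2}\right)^2(V_L+V_R),\qquad V_{L,R}=(H_{L,R}^2)_{tt}-\left[(H_{L,R})_{tt}\right]^2 .\tag{15}
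$$

The $tj$ width measures the variance of $H$ in the top-flavored squark state, while the $t\bar t$ width measures the left–right difference of its mean.

Suppose the six up-type eigenvalues of $H$ lie in an interval $[H_0,H_0+\delta]$, and set $\mu_{L,R}=(H_{L,R})_{tt}-H_0$. Positivity of $(H-H_0)(H_0+\delta-H)$ gives the Bhatia–Davis inequality $V\le\mu(\delta-\mu)$. It follows that $V_L+V_R\le\delta^2/2$, and that

$$
V_L+V_R+\Delta_t^2\le\delta^2-(\delta-\mu_L)(\delta-\mu_R)-\mu_L\mu_R\le\delta^2 .
$$

Together with eq. (12), this gives for any mixing

$$
\mathrm{BR}(t\bar t)+\mathrm{BR}(tj)\le\frac{\delta^2}{\delta^2+R},\qquad \mathrm{BR}(tj)\le\frac{\delta^2}{\delta^2+2R},\tag{16}
$$

$$
R=\frac{\Gamma_{\min}}{\Gamma_t}=\frac{\alpha_s\,m_o^6\,\sum'W}{720\pi\,m_t^2\,m_D^4}.
$$

The fraction of sgluon pairs that give the like-sign signature of Ref. [3] is $\mathrm{BR}(tj)^2/2$.

As an example, take $m_o=1.5$ TeV, $m_D=3$ TeV, $\alpha_s=0.085$ and a running top mass of $150$ GeV. Let all squark masses lie between $0.95\,m_D$ and $m_D$. Then $\delta\simeq0.0175$ and $R\gtrsim3.1\times10^{-4}$, so $R/\delta^2\gtrsim1.0$. The two-body top modes make up at most half of the width, and the like-sign fraction is at most $1/18$. Without the jet modes, these modes would make up essentially the whole width, and the like-sign fraction could approach $1/2$.

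### B. Decays to jets

Ref. [3] set the right-handed squark masses to $90\%$ of the left-handed ones. Consider this splitting for all flavors, without mixing. The $\Delta_q$ are then equal, and eqs. (5) and (7) give

$$
\frac{\Gamma(gg)}{\Gamma(q\bar q)}=\frac5{192}\left(\frac{\alpha_s}{\pi}\right)^2\frac{m_o^2}{m_q^2\,\beta_q}\,\Big|\sum_{q'}B(\tau_{q'})\Big|^2 .\tag{17}
$$

With the inputs above and left-handed squarks at 3 TeV, we find $\Gamma(gg)\simeq0.07\,\Gamma(t\bar t)$ and $\Gamma(q\bar qg)\gtrsim0.27\,\Gamma(t\bar t)$. The branching ratio to $t\bar t$ is therefore at most about $75\%$.

Below the top threshold the two-loop decay overtakes the one-loop decay. For $m_o=300$ GeV, $\alpha_s=0.1$, $m_b=2.7$ GeV and $m_t=173$ GeV, eq. (17) gives $\Gamma(gg)\simeq7\,\Gamma(b\bar b)$.

We have not computed three-body decays with top quarks, such as $t\bar tg$ or modes with a Higgs, $W$ or $Z$ boson [12]. They cannot weaken eqs. (14) and (16), but they do contribute to inclusive multi-top rates. New mass limits would require these modes, higher-order QCD corrections and an event simulation, none of which we attempt here.

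## V. Conclusions

The pseudoscalar sgluon decays to light jets even when the $R$ symmetry is exact. Its coupling to two gluons arises at two loops and receives unsuppressed contributions from light quarks. For a flavor-universal squark splitting it can exceed the $b\bar b$ mode several times over.

The decay to $q\bar qg$ arises at one loop, and no choice of squark mixing can switch it off. It bounds the lifetime, and it competes with the top modes when the squark masses agree to within several percent. For such spectra, pairs of three-jet resonances complement the like-sign top and four-top searches.

## Appendix: Loop calculations

We write $m=m_D$ and $\int_\ell=\int d^4\ell/(2\pi)^4$. We use $\not\!P^{\,2}=P^2+\Sigma$ with $\Sigma=\frac g2\sigma^{\mu\nu}F_{\mu\nu}$. Our conventions are $\mathrm{tr}\,\gamma_5\gamma^\mu\gamma^\nu\gamma^\rho\gamma^\sigma=-4i\epsilon^{\mu\nu\rho\sigma}$ and $\tilde F^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}$.

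### 1. Color factors

Each adjoint generator acts as a commutator, $(t^a)_{ef}T^f=[T^e,T^a]$. The $U(1)$ term of the Fierz identity therefore drops out, and we may use $T^eXT^e\to\frac12\mathrm{tr}X$. This gives

$$
T^et^a_{ef}T^f=\tfrac32T^a,\qquad T^e(t^bt^a)_{ef}T^f=c_1,\qquad T^e(t^at^b)_{ef}T^f=c_2,\qquad T^eT^bt^a_{ef}T^f=-c_3 .\tag{A1}
$$

The first factor, multiplied by the scalar triangle integral $-iH/(16\pi^2m^2)$, turns eq. (2) into eq. (3).

### 2. Two gluons

*Diagrams.* Angular momentum and Bose symmetry make the on-shell amplitude symmetric in the gluon colors, so it is proportional to $d^{abc}$. Adjoint lines alone cannot produce this tensor. Three further classes of diagrams vanish.

- **Purely bosonic diagrams.** In the squark mass basis, the bosonic Lagrangian is invariant under $\tilde q\to\tilde q^*$, $A\to-A^T$, $O\to O^T$, $o\to-o^T$, with fields written as color matrices. The amplitude is odd under this map.
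- **A closed gluino loop with one sgluon and any number of gluons.** Exchanging the two Majorana components of $\Psi$ reverses the sign of the sgluon vertex [4].
- **A gluino loop with $o$ and $O$ legs, joined through $O$ to a squark loop.** The squark loop must absorb both gluons. The remaining $o$–$O$ self-energy has a vanishing $\gamma_5$ trace.

Since $o$ must end on a gluino line or on the quartic vertex, only the gluino–quark–squark sunset remains. It is eq. (2) with the quark line closed. Each squark enters with a real weight, so $CP$ removes the $oFF$ structure and only the $\gamma_5$ part of the trace survives.

*Convergence.* Left- and right-handed squarks give the same integrands with opposite signs of $d^{abc}$. For quark flavor $q$ they combine into

$$
\bar{\mathcal D}(\ell)=\left[(\ell^2-M_L^2)^{-1}-(\ell^2-M_R^2)^{-1}\right]_{qq}=O(\ell^{-4}).
$$

The kernel $K$ also falls like the fourth power of the loop momentum. The diagram and all its subdiagrams therefore converge in four dimensions, and no prescription for $\gamma_5$ is needed.

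*Color.* The Fierz identity splits the sunset into two index loops, gluino–quark and gluino–squark. The tensor $d^{abc}$ requires all three external fields on the same index loop, and the empty loop gives a factor of 3. For this tensor we may treat the external fields as commuting.

On the gluino–squark loop, all external momenta can be routed through heavy lines. The result is then a series of local operators. The coefficient of $oF\tilde F$ can be read off from constant commuting fields, for which $K=0$. This contribution is therefore power suppressed.

On the gluino–quark loop, the gluino acts as a triplet and the squark is neutral. With $G_q=(\not\!P^{\,2}-m_q^2)^{-1}$,

$$
iS_{gg}=-\tfrac32g^3m\int_\ell\bar{\mathcal D}(\ell)\,\mathrm{Tr}\left[K\gamma_5\not\!P\,G_q\right],\tag{A2}
$$

where now $\mathcal G=[(\not\!P+\not\!\ell)^2-m^2]^{-1}$. Since $\mathcal G$ commutes with $\not\!P+\not\!\ell$, we have $K=[\not\!P+\not\!\ell,\,Y]$ with $Y=\mathcal G\,o\,\mathcal G$. Cyclicity of the trace gives

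$$
\mathrm{Tr}\left[K\gamma_5\not\!P\,G_q\right]=2\,\mathrm{Tr}[\gamma_5Y]+\mathrm{Tr}\left[[\not\!\ell,Y]\gamma_5\not\!P\,G_q\right]+2m_q^2\,\mathrm{Tr}[\gamma_5YG_q].\tag{A3}
$$

In every term the Dirac trace vanishes unless both gluons enter through $\Sigma$. These two vertices supply the two powers of momentum in $F\tilde F$. We define

$$
t_5=\mathrm{tr}(\gamma_5\,o\,\Sigma^2)=\tfrac i2g^2d^{abc}o^aF^b\tilde F^c,\qquad J=\int_\ell\frac{\bar{\mathcal D}(\ell)}{(\ell^2-m^2)^2}=-\frac{i\Delta_q}{16\pi^2m^2},
$$

with $\Delta_q$ evaluated at $\rho=0$.

*The first two terms.* At least one $\Sigma$ must lie in $Y$, so there are at most two quark propagators. At small quark momentum $p$ the integrand is no more singular than $p^{-3}$. At leading power we may therefore set $m_q$ and the remaining external momenta to zero.

With $r=p+\ell$ and $d=r^2-m^2$, the expansions are

$$
Y=o\left(\frac1{d^2}-\frac{2\Sigma}{d^3}+\frac{3\Sigma^2}{d^4}\right),\qquad G_q=\frac1{p^2}-\frac{\Sigma}{p^4}.
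$$

The traces are $\mathrm{tr}\big(o[\not\!\ell,\Sigma^2]\gamma_5\!\not\!p\big)=2\,\ell\!\cdot\!p\;t_5$ and, after angular averaging, $\mathrm{tr}\big(o[\not\!\ell,\Sigma]\gamma_5\!\not\!p\,\Sigma\big)=\ell\!\cdot\!p\;t_5$. The two terms add up to

$$
t_5\int_{r,p}\bar{\mathcal D}\left[\frac6{d^4}+\frac{6\,\ell\cdot p}{d^4p^2}+\frac{2\,\ell\cdot p}{d^3p^4}\right]
=t_5\int_{r,p}\bar{\mathcal D}(r-p)\left[\frac{6\,r\cdot p}{d^4p^2}-\frac{2}{d^3p^2}+\frac{2\,r\cdot p}{d^3p^4}\right].\tag{A4}
$$

We write $6\,r\!\cdot\!p/d^4=-p\cdot\partial_r\,d^{-3}$ and integrate by parts twice, using $\partial_r\bar{\mathcal D}=-\partial_p\bar{\mathcal D}$. Since $\partial_p\cdot(p/p^2)=2/p^2$, the first term on the right cancels the second.

The same steps, with $2\,r\!\cdot\!p/d^3=-\frac12p\cdot\partial_r\,d^{-2}$, turn the third term into

$$
\frac{t_5}2\int_{r,p}\frac{\bar{\mathcal D}(r-p)}{d^2}\;\partial_p\cdot\frac{p}{p^4}=\frac{i}{16\pi^2}\,t_5\,J .\tag{A5}
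$$

Here we used that, after Wick rotation, $\partial\cdot(p/p^4)=2\pi^2\delta^4(p)$.

*The last term.* The factor $m_q^2$ makes this term power suppressed unless both $\Sigma$ lie on the quark line. In that case the quark loop converges at momenta of order $m_o$ or $m_q$ and factorizes from the heavy loop. It gives

$$
-\frac{i}{16\pi^2}\,t_5\,J\int_0^1\!dy\int_0^{1-y}\!dz\,\frac{2m_q^2}{m_q^2-yz\,m_o^2-i0}=-\frac{i}{16\pi^2}\,t_5\,J\,\left[1-B(\tau_q)\right].\tag{A6}
$$

The sum of eqs. (A5) and (A6) is $it_5JB/(16\pi^2)$. Inserting it into eq. (A2) gives eq. (6).

As a check, let $m_o\to0$ at fixed $m_q$. The amplitude is then local and depends on $o$ only through $D_\mu o$, so $\tilde g_8$ must vanish by the Sutherland–Veltman argument [13]. The separately computed terms (A5) and (A6) do cancel in this limit.

### 3. Two quarks and a gluon

Let $k=p_1+p_2+p_3$, and let $\epsilon$ be the gluon polarization. We abbreviate $d(v)=(\ell+v)^2-m^2$ and $\tilde d(v)=(\ell+v)^2-\tilde m^2$, and define

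$$
\begin{aligned}
D_0&=\tilde d(0)\,d(p_1)\,d(-p_2),& D_1&=\tilde d(0)\,d(p_1)\,d(p_1+p_3)\,d(-p_2),\\
D_2&=\tilde d(0)\,d(p_1)\,d(-p_2-p_3)\,d(-p_2),& D_3&=\tilde d(0)\,\tilde d(p_3)\,d(p_1+p_3)\,d(-p_2),
\end{aligned}
$$

$$
C_1=\int_\ell\frac1{\tilde d(0)\,d(p_1+p_3)\,d(-p_2)},\qquad C_2=\int_\ell\frac1{\tilde d(0)\,d(p_1)\,d(-p_2-p_3)}.
$$

All Dirac structures below stand between $\bar u(p_1)$ and $P_Lv(p_2)$. We introduce the gauge-invariant combination

$$
X(v)=(p_3\cdot v)\not\!\epsilon-(\epsilon\cdot v)\not\!p_3 .
$$

The Dirac equation gives $\not\!k=\,\not\!p_3$, $\ \not\!\epsilon\not\!p_3\not\!k=2X(p_1)$ and $\ \not\!k\not\!p_3\not\!\epsilon=2X(p_2)$.

Expanding eq. (2) to first order in the gluon field gives three contributions, in units of $2g^4m$:

$$
\begin{aligned}
c_1\int_\ell\left[-\frac{(2\epsilon\cdot(\ell+p_1)+\not\!\epsilon\not\!p_3)\not\!k}{D_1}+\frac{\not\!\epsilon}{D_0}\right]&=c_1\left[\int_\ell\frac{2X(\ell)}{D_1}+\not\!\epsilon\,C_1\right],\\
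c_2\int_\ell\left[-\frac{\not\!k\,(2\epsilon\cdot(\ell-p_2)-\not\!p_3\not\!\epsilon)}{D_2}-\frac{\not\!\epsilon}{D_0}\right]&=c_2\left[\int_\ell\frac{2X(\ell)}{D_2}-\not\!\epsilon\,C_2\right],\\
-c_3\int_\ell\frac{2\epsilon\cdot\ell\,\not\!k}{D_3}&=c_3\left[\int_\ell\frac{2X(\ell)}{D_3}-\not\!\epsilon\,(C_1-C_2)\right].
\end{aligned}\tag{A7}
$$

The first two lines describe emission from the gluino and from the commutator in $K$. The third describes emission from the squark. The right-hand sides follow from

$$
2p_3\cdot(\ell+p_1)=d(p_1+p_3)-d(p_1),\quad 2p_3\cdot(\ell-p_2)=d(-p_2)-d(-p_2-p_3),\quad 2p_3\cdot\ell=\tilde d(p_3)-\tilde d(0).
$$

Emission from the external quarks adds $\frac32\not\!\epsilon\,(T^aT^bC_2-T^bT^aC_1)$, which cancels all the $C_i$ terms. Emission from the sgluon vanishes, because $\bar u(\not\!p_1+\not\!p_2)P_Lv=0$. The transition $o\to gg^*$ vanishes at one loop, as noted in Appendix 2. Hence

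$$
\mathcal M=4g^4m\sum_{n=1}^3c_n\int_\ell\frac{X(\ell)}{D_n}.\tag{A8}
$$

We assign Feynman parameters $z_0,\dots,z_3$ to the factors of each $D_n$ in the order written. Each box becomes $i/(16\pi^2m^4)$ times an integral over $1/\Lambda_n^2$. Since $X(p_3)=0$, the three numerators become

$$
-(z_1+z_2)X(p_1)+z_3X(p_2),\qquad -z_1X(p_1)+(z_2+z_3)X(p_2),\qquad -z_2X(p_1)+z_3X(p_2).
$$

Finally, choose $p_2$ as the reference momentum of $\epsilon$. For one gluon helicity $\bar u\!\not\!\epsilon P_Lv=0$, so that $X(p_2)=0$ and

$$
|X(p_1)|^2=|\epsilon\cdot p_1|^2\,|\bar u\!\not\!p_3P_Lv|^2=\frac{s_{12}s_{13}}{2s_{23}}\;s_{13}s_{23}=\frac{s_{12}s_{13}^2}{2}.
$$

This is eq. (8). For the other helicity the roles of $p_1$ and $p_2$ are exchanged.
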